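\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IE}{\mathbb E}\newcommand{\IP}{\mathbb P}\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}\newcommand{\IT}{\mathbb T}
\newcommand{\CH}{\mathcal H}\newcommand{\CC}{\mathcal C}\newcommand{\CE}{\mathcal E}
\newcommand{\drm}{\mathrm d}\newcommand{\eps}{\varepsilon}\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathfrak e}\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
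\newtheorem{definition}[proposition]{Definition}

\title{\bfseries Anderson localisation and extreme eigenvalues for the 2D magnetic Laplacian with white noise magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct on the whole plane the renormalised magnetic Laplacian whose field is a white noise, and we prove Anderson localisation for it. The spectrum is the real line. On a half-line of low energies it is pure point, with exponentially decaying eigenfunctions and strong dynamical localisation. We also determine the large-volume and strong-field limits asked for by Morin and Mouzard. The density of states has a doubly exponential tail, the lowest eigenvalues in a box of size $L$ are $-\frac1{4\pi}\log\log L+\frac1{4\pi}\log\frac{\pi e^2}4+o(1)$, and the moduli of their eigenfunctions converge to an explicit Gaussian.
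\end{abstract}

{\footnotesize\textbf{MSC 2020 --} 35J10; 47B80; 60H25; 82B44}

\tableofcontents

\section*{Introduction}

A charged particle in the plane, subject to the magnetic field $B=\curl A=\partial_1A_2-\partial_2A_1$, has the Hamiltonian
$$(i\nabla+A)^2.$$
A basic question on disordered systems is whether a random field of mean zero can trap the particle without any electric potential. The natural continuum model is the white noise $B=\xi$, which is also the curvature of the two-dimensional abelian Yang--Mills field. The potential $A$ is then a distribution and $|A|^2$ is infinite. Morin and Mouzard \cite{MM} defined the renormalised operator on the torus and proved a Weyl law. They asked how its eigenvalues behave when the volume or the strength of the field tends to infinity, and whether an effective equation governs this limit. Their operator has since been used to construct the abelian Higgs measure in \cite{BCCKM}, where it is remarked that the diamagnetic inequality should give it much better tails than the Anderson Hamiltonian $-\Delta+\xi$.

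\medskip

Much more is known about $-\Delta+\xi$. Its lowest eigenvalues in a planar box of size $L$ are of order $-\log L$, with a constant given by the Gagliardo--Nirenberg inequality \cite{CvZ,HL1}. Hsu \cite{Hsu} showed that a Hölder continuous vector potential of moderate growth does not change this. The operator on the plane has spectrum $\IR$, see \cite{HL2}, and Ueki \cite{U2} proved localisation at low energies.

Magnetic disorder is harder to handle since eigenvalues are not monotone in the field. Lifshitz tails for regular fields go back to Nakamura \cite{Nak}. Erdős and Hasler proved a Wegner estimate and localisation at the bottom of the spectrum for positive fields with modes at arbitrarily short scales \cite{EH1}, and treated the lattice in \cite{EH2}. Ueki \cite{U1} extended their method to Gaussian fields with continuous paths. All these operators are nonnegative and need no renormalisation. For $B=\xi$ on the plane, the only spectral result we know of is \cite{U3}, where the Dirac operator is constructed and its spectrum is identified. Pure point spectrum at every disorder has recently been announced for the Anderson model on $\IZ^2$ in \cite{OAI}. That argument uses real symmetric matrices and does not apply to magnetic fields. In this work we prove localisation at low energies for $B=\xi$ and answer the questions of \cite{MM} recalled above. We make no claim about the spectral type at higher energies.

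\bigskip
{\noindent\large\textbf{Main results}}
\medskip

Let $\rho$ be a smooth even probability density supported in the unit disc, let $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$ and $\xi_\eps=\rho_\eps*\xi$ for $\eps\le\frac12$. Almost sure limits are taken along $\eps=2^{-n}$. The renormalisation constant must not depend on the volume, and we take
$$c_\eps:=\int_{\IR^2}\frac{|\hat\rho(\eps k)|^2}{1+|k|^2}\frac{\drm k}{(2\pi)^2}=\frac1{2\pi}\log\frac1\eps+\mathrm{const}+o(1).$$
We write $\Lambda_L(x)=x+(-L,L)^2$ and $\Lambda_L=\Lambda_L(0)$. For $z\in\IZ^2$, $\one_z$ is the indicator of $\Lambda_{1/2}(z)$ and $\|u\|_z=\|\one_zu\|$, where $\|\cdot\|$ is the $L^2$ norm. The eigenvalues of the renormalised Dirichlet operator $H_\Lambda$ in a square $\Lambda$ are denoted by $\lambda_1(\Lambda)\le\lambda_2(\Lambda)\le\dots$, and $n_\Lambda(E)$ is the number of those in $(-\infty,E]$.

\begin{theorem}\label{A}
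There are smooth potentials $A_\eps$ with $\curl A_\eps=\xi_\eps$ such that, almost surely, $H_\eps=(i\nabla+A_\eps)^2-c_\eps$ converges in the strong resolvent sense to a self-adjoint operator $H$ on $L^2(\IR^2)$ with $\spec H=\IR$. The integrated density of states
$$N(E):=\lim_{L\to\infty}|\Lambda_L|^{-1}\IE\,n_{\Lambda_L}(E)$$
exists and is locally Hölder continuous of every order less than $\frac14$.
\end{theorem}

Our main result is the following.

\begin{theorem}[Localisation]\label{B}
There is a deterministic $E_0\in\IR$ such that, almost surely, the spectrum of $H$ in $(-\infty,E_0]$ is pure point and each corresponding eigenfunction satisfies $\|\psi\|_y\le C_\psi e^{-|y|_\infty/3}$. Moreover
$$\IE\Big[\sup_F\big\|\one_xF(H)\one_y\big\|\Big]\le Ce^{-|x-y|^{1/20}}\qquad(x,y\in\IZ^2),$$
where $F$ ranges over the Borel functions with $|F|\le\one_{(-\infty,E_0]}$.
\end{theorem}

The choice $F(E)=e^{-itE}\one_{E\le E_0}$ shows that all moments of the position of a low-energy wave packet stay bounded in time.

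\begin{theorem}[Lifshitz tail]\label{C}
We have
$$\lim_{E\to-\infty}e^{4\pi E}\log N(E)=-\gamma,\qquad\gamma:=\frac{\pi e^2}2.$$
\end{theorem}

To describe the large-volume limit, set
$$E_L:=-\frac1{4\pi}\log\log L+\frac1{4\pi}\log\frac{\pi e^2}4,\qquad\mathsf g(x):=\frac1{2\pi}e^{-|x|^2/8\pi},\qquad\ee:=\frac1{4\pi}\log(4\pi^2e^2).$$
On the unit torus, let $H^\sigma$ be the operator of \cite{MM} with field strength $\sigma$. It is the limit of $(i\nabla+\sigma A_\eps^{\IT})^2-\sigma^2\IE|A^{\IT}_\eps(0)|^2$, where $A^{\IT}_\eps=\nabla^\bot\Delta^{-1}\xi_\eps$, $\nabla^\bot=(-\partial_2,\partial_1)$, and $\Delta^{-1}$ is the exact inverse on functions of mean zero. By scaling, $\sigma^{-2}H^\sigma$ is also their operator on the torus of side $\sigma$. Let $\kappa_\IT=\lim_{\eps\to0}(\IE|A_\eps^\IT(0)|^2-c_\eps)$. This is the value at $0$ of the difference between the Green functions of $-\Delta$ on the torus and of $1-\Delta$ on the plane.

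\begin{theorem}[Large volume and strong field]\label{D}
Fix $n\ge1$.
\begin{enumerate}
\item[(i)] Almost surely, $\lambda_n(\Lambda_L)-E_L\to0$ as $L\to\infty$.
\item[(ii)] If $\psi_L$ is a normalised eigenfunction for $\lambda_n(\Lambda_L)$, then $\inf_x\big\||\psi_L|-\mathsf g(\cdot-x)\big\|\to0$ in probability.
\item[(iii)] In probability as $\sigma\to\infty$, $\ \sigma^{-2}\lambda_n(H^\sigma)=-\frac1{2\pi}\log\sigma+E_\sigma-\kappa_\IT+o(1)$.
\end{enumerate}
\end{theorem}

The profile $\mathsf g$ is the ground state of the logarithmic Schrödinger equation
$$-\Delta\mathsf g-\frac1{4\pi}\,\mathsf g\log\mathsf g^2=\ee\,\mathsf g,$$
which is thus the effective equation at the bottom of the spectrum. In contrast with $-\Delta+\xi$, the low eigenfunctions do not shrink as the volume grows.

\medskip

Both phenomena come from the ultraviolet divergence. Each octave of frequencies of the noise adds $\frac{\log2}{2\pi}$ to $|A|^2$, and for a high octave this is almost its only effect. Amplifying one high octave therefore raises all the eigenvalues below a given energy. This restores monotonicity and gives a Wegner estimate at all energies. Conversely, suppressing the frequencies below $K$ in a region of unit size has probability $e^{-cK^2}$ and lowers the energy by $\frac1{2\pi}\log K$. This explains the doubly exponential tail.

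Several ingredients are borrowed. Dilations of the random variables are used for Wegner estimates in \cite{HK}, and short-scale modes of the field in \cite{EH1}. Controlling a divergence-free drift by its stream function is classical, see \cite{MV}. The multiscale analysis follows \cite{FS,vDK}, with the radial formulation of \cite{Chu}, and its link with dynamics is in the spirit of \cite{DS}. Shifting a renormalisation constant by an oscillating perturbation is an idea of \cite{CF}. The logarithmic Sobolev inequality also governs the ``almost bounded'' class of lattice potentials in \cite{HKM}.

\bigskip
{\noindent\large\textbf{Organisation of the paper}}
\medskip

Section \ref{S1} defines the operator by a quadratic form on $\CH^1$, which avoids paracontrolled calculus. Section \ref{S2} proves the Wegner estimate and Theorem \ref{B}. Section \ref{S3} proves Theorem \ref{C} and completes Theorem \ref{A}. Theorem \ref{D} is proved in Section \ref{S4}. The estimates on the enhanced potential are proved in Section \ref{S5}, independently of the other sections. The classical results we use are stated in Appendix \ref{App}. Throughout, $\CH^s$ and $\CC^s$ are the Sobolev and Hölder spaces and $\langle k\rangle=(1+|k|^2)^{1/2}$.

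\section{Definition of the operator}\label{S1}

In this section, we construct the form and the operator, and we collect bounds on the number of eigenvalues.

\subsection{Construction of the form}

Let $G$ be an even function supported in the disc of radius $\frac12$, smooth outside $0$ and equal to $\frac1{2\pi}\log|x|$ near $0$. Then $\Delta G=\delta_0-\eta$ with $\eta\in C_c^\infty$, and $|\hat G(k)|\lesssim\langle k\rangle^{-2}$. Set
$$\varphi=G*\xi,\qquad\beta=\eta*\xi,\qquad a=\nabla^\bot\varphi,\qquad b(x)=(-x_2,x_1)\int_0^1s\beta(sx)\drm s.$$
Then $b$ is smooth, $\curl b=\beta$ and $\curl(a+b)=\xi$. An index $\eps$ means that $\xi$ is replaced by $\xi_\eps$. We put $A_\eps=a_\eps+b_\eps$ and $V_\eps=|a_\eps|^2-c_\eps$.

An enhanced potential is a real triple $\Xi=(\varphi,\beta,V)$ with $\beta$ smooth, such that
$$[\Xi]_z:=\|\varphi\|_{\CC^{2/3}(\Lambda_3(z))}+\|\beta\|_{L^\infty(\Lambda_3(z))}+\|\vartheta_zV\|_{\CH^{-1/2}}$$
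is finite for all $z\in\IZ^2$. Here $\vartheta_z=\vartheta(\cdot-z)$ is a smooth partition of unity with $\vartheta$ supported in $\Lambda_1$. For a bounded set $S$, let $M(S)$ be $1$ plus the maximum of $[\Xi]_z$ over the $z$ within sup-distance $1$ of $S$. We show in Section \ref{S5} that $\Xi_\eps=(\varphi_\eps,\beta_\eps,V_\eps)$ converges almost surely to some $\Xi$, with
\begin{equation}\label{tails}
\IP\big([\Xi]_z>t\big)+\IP\big([\Xi-\Xi_\eps]_z>t\eps^{1/4}\big)\le Ce^{-ct}.
\end{equation}
In particular $M(\Lambda_R)=O(\log R)$ almost surely.

Let $D=\nabla-ib$ and $\|u\|_D^2=\|Du\|^2+\|u\|^2$. The current $J(u)=\im(\bar uDu)$ satisfies
\begin{equation}\label{curl}
\curl J(u)=2\im\big(\overline{D_1u}\,D_2u\big)-\beta|u|^2,
\end{equation}
which involves only first derivatives. Since $\int\nabla^\bot\varphi\cdot J=-\int\varphi\curl J$, we are led to the following definition.

\begin{definition}
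For $u\in\CH^1$ with compact support, we set
$$q(u):=\|Du\|^2+2\int\varphi\curl J(u)+\langle V,|u|^2\rangle.$$
\end{definition}

The form built from $\Xi_\eps$ is $q_\eps(u)=\|(\nabla-iA_\eps)u\|^2-c_\eps\|u\|^2$. The polarisation $q(u,v)$ is local, so it makes sense for $u,v\in\CH^1_\loc$ when one of them has compact support.

\begin{lemma}\label{form}
Let $S$ be bounded and $M=M(S)$.
\begin{enumerate}
\item[(i)] If $u$ is supported in $S$, then $\big|q(u)-\|Du\|^2\big|\lesssim M^2\|u\|_D^{3/2}\|u\|^{1/2}$. Hence
$$\tfrac12\|u\|_D^2-CM^8\|u\|^2\le q(u)\le2\|u\|_D^2+CM^8\|u\|^2.$$
\item[(ii)] If $\chi$ is real, Lipschitz and supported in $S$, and $u,v\in\CH^1_\loc$, then
\begin{gather}
q(\chi u)=\re q(u,\chi^2u)+\|u\nabla\chi\|^2,\label{IMS}\\
|q(\chi u,v)-q(u,\chi v)|\lesssim M\int|\nabla\chi|\big(|Du||v|+|u||Dv|\big).\label{comm}
\end{gather}
\item[(iii)] Let $S=\Lambda_R$, and let $q'$ be the form of $\Xi'$, where $[\Xi-\Xi']_z\le\delta\le1$ for all $z$ within sup-distance $1$ of $S$. Then $|q(u)-q'(u)|\lesssim_R\delta M\|u\|_D^2$ on $\CH^1_0(S)$.
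\end{enumerate}
\end{lemma}

\begin{proof}
For $t\le1$, the function $\varphi_t=\rho_t*\varphi$ satisfies $|\varphi-\varphi_t|\lesssim Mt^{1/2}$ and $|\nabla\varphi_t|\lesssim Mt^{-1/2}$ on $S$. Using \eqref{curl} for $\varphi-\varphi_t$ and integrating by parts for $\varphi_t$, we get
$$\Big|\int\varphi\curl J(u)\Big|\lesssim M^2t^{1/2}\|u\|_D^2+Mt^{-1/2}\|u\|\|u\|_D,$$
and we take $t=\|u\|/\|u\|_D$. Next, let $f=|u|$. On $\Lambda_2(z)$, the Sobolev and Ladyzhenskaya inequalities give
$$\|f^2\|_{\CH^{1/2}}\lesssim\|f^2\|_{W^{1,4/3}}\lesssim\|f\|_{\CH^1}\|f\|_{L^4}\lesssim\|f\|_{\CH^1}^{3/2}\|f\|_{L^2}^{1/2}.$$
We sum over $z$ with Hölder's inequality and use $|\nabla f|\le|Du|$. For any distribution $W$, this gives
\begin{equation}\label{W}
|\langle W,|u|^2\rangle|\lesssim\max_z\|\vartheta_zW\|_{\CH^{-1/2}}\,\|u\|_D^{3/2}\|u\|^{1/2},
\end{equation}
with the maximum over the $z$ within sup-distance $1$ of $S$. This proves (i). Point (iii) follows from \eqref{curl}, \eqref{W} and $|b-b'|\lesssim_R\delta$.

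By mollification, it suffices to prove (ii) for smooth $\varphi$ and $V$. Then \eqref{IMS} is the usual localisation formula, and
$$q(\chi u,v)-q(u,\chi v)=\int\nabla\chi\cdot\big(u\overline{Dv}-\bar vDu\big)+2i\int(a\cdot\nabla\chi)\,u\bar v.$$
The last integral equals $\int\varphi\,\nabla^\bot\chi\cdot\nabla(u\bar v)$, and $\nabla(u\bar v)=\bar vDu+u\overline{Dv}$.
\end{proof}

By (i), for each square $\Lambda$ the form $q$ on $\CH^1_0(\Lambda)$ defines a self-adjoint operator $H_\Lambda$ with compact resolvent. By (i) and \eqref{IMS}, the equality $q(u,\chi^2u)=\langle f,\chi^2u\rangle$ implies the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\chi u\|_D^2\le CM^8\|\chi u\|^2+2\|u\nabla\chi\|^2+2\re\langle f,\chi^2u\rangle.
\end{equation}

We use gauge invariance in two ways. First, adding a smooth gradient to $b$ conjugates $q$ by a phase. We may thus move the base point in the formula for $b$ to the centre of any square $\Lambda$, and then $q$ on $\Lambda$ depends only on the noise within distance $1$ of $\Lambda$. Consequently, gauge-invariant events are stationary, and they are independent for squares at mutual distances at least $2$.

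Second, let $\Psi$ be smooth and $\alpha=\nabla^\bot\Psi$. The form of the noise $\xi+\Delta\Psi$ is gauge equivalent to
\begin{equation}\label{shift}
q^\alpha(u):=q(u)+2\int\Psi\curl J(u)+\big\langle2\alpha\cdot a+|\alpha|^2,|u|^2\big\rangle.
\end{equation}
Indeed, the regularised potential of $\xi+\Delta\Psi$ has the same curl as $A_\eps+\rho_\eps*\alpha$, so they differ by a gradient, which converges in $C^\infty$. The convergence of $\Xi_\eps$ for $\xi$ implies its convergence for $\xi+\Delta\Psi$. Hence \eqref{shift} holds almost surely for all $\Psi$ simultaneously.

\subsection{The operator is self-adjoint}

\begin{definition}
We say that $u\in\mathcal D(H)$ and $Hu=f$ if $u\in L^2\cap\CH^1_\loc$, $f\in L^2$, and $q(u,v)=\langle f,v\rangle$ for all compactly supported $v\in\CH^1$.
\end{definition}

\begin{proposition}\label{sa}
If $M(\Lambda_R)=O(\log R)$, then $H$ is self-adjoint. Moreover, let $H_n$ be self-adjoint operators and $q_n$ be forms satisfying \eqref{IMS}. Suppose that, for each square $\Lambda$, $q_n\to q$ in norm on $\CH_0^1(\Lambda)$, and that for large $n$ each $u\in\mathcal D(H_n)$ lies in $\CH^1(\Lambda)$ and satisfies $q_n(u,v)=\langle H_nu,v\rangle$ for $v\in\CH^1_0(\Lambda)$. Then $H_n\to H$ in the strong resolvent sense.
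\end{proposition}

\begin{proof}
Let $u,v\in\mathcal D(H)$, and let $\chi$ equal $1$ on $\Lambda_R$ and vanish outside $\Lambda_{2R}$, with $|\nabla\chi|\lesssim R^{-1}$. By \eqref{comm} and \eqref{cacc},
$$|\langle Hu,\chi v\rangle-\langle\chi u,Hv\rangle|\lesssim R^{-1}M(\Lambda_{3R})^5\big(\|u\|+\|Hu\|\big)\big(\|v\|+\|Hv\|\big).$$
This tends to $0$ as $R\to\infty$, so $H$ is symmetric.

For $f\in L^2$ and $\zeta\notin\IR$, the sequence $u_n=(H_n-\zeta)^{-1}f$ is bounded in $L^2$. It is also bounded in $\CH^1_\loc$, since \eqref{cacc} holds for $q_n$ and large $n$, up to a change of constants. Any weak limit point $u$ lies in $\mathcal D(H)$ and solves $(H-\zeta)u=f$. The choice $H_n=H_{\Lambda_n}$, extended by $0$ outside $\Lambda_n$, shows that $H-\zeta$ is onto. Thus $H$ is self-adjoint and $u$ is unique. The resolvents therefore converge weakly, hence strongly by the resolvent identity.
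\end{proof}

Almost surely, this applies to $H_\eps$, and to $H_\Lambda$ as $\Lambda$ exhausts the plane. A translation of $\xi$ gives a unitarily equivalent operator, so by ergodicity $\spec H$ is almost surely a deterministic set $\Sigma$.

\subsection{Counting eigenvalues}

Lemma \ref{form}(i) and \eqref{dia} give
\begin{equation}\label{count}
n_\Lambda(E)\lesssim|\Lambda|\big(\max(E,0)+M(\Lambda)^8\big).
\end{equation}
We also need a local bound that is uniform in $\Lambda$.

\begin{lemma}\label{trace}
For $E\in\IR$, let $P=\one_{(-\infty,E]}(H_\Lambda)$ and $T_z=\Tr(\one_zP)$. Then $\IE T_z^2\lesssim_E1$, uniformly in $z$ and $\Lambda$. In particular $\IE\,n_{\Lambda_L}(E)^2\lesssim_EL^4$ for $L\ge1$.
\end{lemma}

\begin{proof}
Let $\one_z\le\chi_z\le1$ be a smooth cutoff supported in $\Lambda_1(z)$, and let $\mathcal K_z$ be the Dirichlet realisation of $D^*D+1$ in that square. Its $j$-th eigenvalue is at least $cj$ by \eqref{dia}. We have $0\le\chi_zP\chi_z\le1$, and we may apply \eqref{cacc} to each eigenfunction of $H_\Lambda$. This gives
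\begin{equation}\label{kin}
T_z^2\le\big(\Tr\chi_zP\chi_z\big)^2\lesssim\Tr\big(\mathcal K_z\chi_zP\chi_z\big)\lesssim_EM(\Lambda_1(z))^8\sum_{|y-z|_\infty\le1}T_y.
\end{equation}
The number $t=\max_z\IE T_z^2$ is finite by \eqref{count}. By \eqref{kin} and the Cauchy--Schwarz inequality, $t\lesssim_Et^{1/2}$.
\end{proof}

For $1\le w\le R$, there are cutoffs $\chi_z\in\CH^1_0(\Lambda_R(z))$, indexed by $z\in(2R-w)\IZ^2$, with $\sum\chi_z^2=1$ and $\sum|\nabla\chi_z|^2\le Cw^{-2}$. By \eqref{IMS},
\begin{equation}\label{part}
q(u)\ge\sum_zq(\chi_zu)-Cw^{-2}\|u\|^2.
\end{equation}
The counting function is superadditive over disjoint squares, so the limit $N(E)$ exists, and it is finite by Lemma \ref{trace}. Superadditivity, \eqref{part} and the min-max principle give
\begin{equation}\label{sand}
(2R)^{-2}\IE\,n_{\Lambda_R}(E)\le N(E)\le(2R-w)^{-2}\IE\,n_{\Lambda_R}(E+Cw^{-2}).
\end{equation}

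\begin{lemma}\label{ids}
For continuous $F\ge0$ with compact support, $\int F\drm N=\IE\Tr(\one_0F(H)\one_0)$. In particular, $\drm N$ is supported in $\Sigma$.
\end{lemma}

\begin{proof}
Take $\chi_0$ and $\mathcal K_0$ from the proof of Lemma \ref{trace}. As $\Lambda$ exhausts the plane, $\Gamma_\Lambda=\chi_0F(H_\Lambda)\chi_0$ converges strongly to $\chi_0F(H)\chi_0$. By \eqref{kin}, $\IE\Tr(\mathcal K_0\Gamma_\Lambda)\le C$, and the limit obeys the same bound by Fatou's lemma. Compressing these operators to the first $j$ eigenvectors of $\mathcal K_0$ therefore changes them by $O(j^{-1/2})$ in expected trace norm. Hence $\IE\Tr(\one_0F(H_\Lambda))\to\IE\Tr(\one_0F(H)\one_0)$. By stationarity, the same limit holds for all cells far from $\partial\Lambda$. We sum over the cells, bounding the remaining ones by Lemma \ref{trace}.
\end{proof}

\section{Wegner estimate and localisation}\label{S2}

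In this section, we prove a Wegner estimate at all energies and use it in a multiscale analysis. The analysis is given in full because the constants of Lemma \ref{form} are random and unbounded.

\subsection{Amplifying one octave of the noise}

\begin{proposition}\label{weg}
Let $E_*\in\IR$ and $\theta\in(0,1)$. For all $L\ge1$, $E\le E_*$ and $\delta\in(0,1]$,
$$\IE\Tr\one_{[E-\delta,E+\delta]}(H_{\Lambda_L})\lesssim_{E_*,\theta}L^3\delta^\theta.$$
\end{proposition}

\begin{proof}
Only the noise in $\Lambda_{L+5}$ matters, and we view it as a white noise on the torus $\IT$ obtained from this square. Let $\Pi$ be the projector on the Fourier modes $K<|k|\le2K$. For large $K$, its rank $d$ is of order $K^2L^2$. Set $\Psi=\Delta^{-1}\Pi\xi$ and $\alpha=\nabla^\bot\Psi$. Uniformly in $L$,
$$w_K:=\IE[\alpha\cdot a]=\frac1{|\IT|}\sum_{K<|k|\le2K}\frac{1-\hat\eta(k)}{|k|^2}\ \underset{K\to\infty}\longrightarrow\ \frac{\log2}{2\pi}>\frac1{10}.$$
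Let $t=K^{1/50}$, and let $\mathcal G$ be the event that
$$M(\Lambda_L)\le t,\qquad\|\Psi\|_{L^\infty(\Lambda_L)}+\max_{|z|_\infty\le L+1}\|\vartheta_z(\alpha\cdot a-w_K)\|_{\CH^{-1/2}}\le tK^{-1/4},\qquad\frac d2\le\|\Pi\xi\|^2\le2d.$$
The Fourier multipliers of $\Psi$ and $\alpha$ are $O(K^{-1/4}\langle k\rangle^{-7/4})$ and $O(K^{-1/4}\langle k\rangle^{-3/4})$. So \eqref{tails}, Lemma \ref{chaos} and the concentration of the $\chi^2$ law give $\IP(\mathcal G^c)\lesssim L^2e^{-ct}$.

Let $\xi\in\mathcal G$ and $s\in[0,1]$. The form of $\xi+s\Pi\xi$ is gauge equivalent to $q^{s\alpha}$. We drop the term $s^2|\alpha|^2\ge0$ in \eqref{shift}, and use \eqref{curl}, \eqref{W} and Lemma \ref{form}(i). For large $K$, we obtain
\begin{align*}
q^{s\alpha}(u)&\ge q(u)+\tfrac s5\|u\|^2-Cst^2K^{-1/4}\|u\|_D^2\\
&\ge(1-s\tau)q(u)+s\big(\tfrac15-C\tau t^8\big)\|u\|^2,\qquad\tau:=2Ct^2K^{-1/4}.
\end{align*}
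Now $\tau t^8\lesssim K^{-1/20}$. For $K\ge K_0(E_*)$, the min-max principle thus gives
\begin{equation}\label{mono}
\lambda_n(\xi+s\Pi\xi)\ge\lambda_n(\xi)+\frac s{10}\qquad\text{if }\xi\in\mathcal G\text{ and }\lambda_n(\xi)\le E_*+1.
\end{equation}

Condition on $(1-\Pi)\xi$ and on the direction of $\Pi\xi$. The radius $r=\|\Pi\xi\|$ is independent of them, and its density is bounded uniformly in $d$. Suppose that two radii $r<r'$ both realise $\mathcal G\cap\{|\lambda_n-E|\le\delta\}$. Then $s=r'/r-1\le1$, so \eqref{mono} forces $s\le20\delta$, whence $r'-r\le20\delta\sqrt{2d}$. It follows that
$$\IP\big(\mathcal G,\ |\lambda_n-E|\le\delta\big)\lesssim\delta KL.$$
By \eqref{count}, only $O(L^2t^8)$ indices $n$ contribute on $\mathcal G$. On $\mathcal G^c$ we use the Cauchy--Schwarz inequality and Lemma \ref{trace}. The expectation is therefore $O\big(L^3(\delta K^2+e^{-ct/2})\big)$, and we choose $K=K_0\delta^{-(1-\theta)/2}$.
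\end{proof}

\begin{corollary}\label{hold}
The function $N$ is locally Hölder continuous of every order less than $\frac14$.
\end{corollary}

\begin{proof}
By \eqref{sand}, Lemma \ref{trace} and Proposition \ref{weg}, $N(E+\delta)-N(E)\lesssim w/R+R(\delta+w^{-2})^\theta$. Take $w=\delta^{-1/2}$, $R=\delta^{-3/4}$ and $\theta$ close to $1$.
\end{proof}

Let $\Lambda,\Lambda'$ be squares at distance at least $2$, with half-sides in $[1,L]$. We condition on $H_{\Lambda'}$ and apply Proposition \ref{weg} at each of its eigenvalues below $1$. For $\delta\le\frac12$, this gives
\begin{equation}\label{two}
\IP\big(\exists E\le0:\ \dist(E,\spec H_\Lambda)<\delta,\ \dist(E,\spec H_{\Lambda'})<\delta\big)\lesssim L^5\delta^{1/2}.
\end{equation}

\subsection{Multiscale analysis}

For $x\in\IZ^2$ and an integer $\ell\ge3$, let $B_\ell(x)=\Lambda_{\ell+1/2}(x)$. An $E$-solution in a box $B$ is a function $u\in\CH^1(B)$ such that $q(u,v)=E\langle u,v\rangle$ for all $v\in\CH^1$ with compact support in $B$.

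\begin{definition}
The box $B_\ell(x)$ is $(E,m)$-good if every $E$-solution in it satisfies
$$\|u\|_x\le e^{-m\ell}\max_{|y-x|_\infty\le\ell}\|u\|_y.$$
Otherwise it is $(E,m)$-bad. Two such boxes are distant if their centres satisfy $|x-x'|_\infty\ge3\ell$.
\end{definition}

These notions are gauge invariant, so events attached to mutually distant boxes are independent. The events below are projections of Borel sets, hence measurable for the completed $\sigma$-fields.

\begin{lemma}\label{nr}
Let $B=B_r(x)$, $E\le0$ and $\delta\in(0,1]$. If $\dist(E,\spec H_B)\ge\delta$, then every $E$-solution in $B$ satisfies
$$\max_{|y-x|_\infty\le r}\|u\|_y\le CrM(B)^9\delta^{-1}\max_{r-2\le|y-x|_\infty\le r}\|u\|_y.$$
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff equal to $1$ on $B_{r-2}(x)$ and supported in $B_{r-1}(x)$, and let $v=(H_B-E)^{-1}\chi u$. Since $E\le0$, Lemma \ref{form}(i) gives $\|v\|_D\lesssim M^4\delta^{-1}\|\chi u\|$. By \eqref{comm} and \eqref{cacc},
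$$\|\chi u\|^2=q(\chi u,v)-q(u,\chi v)\lesssim M^5\|u\|_{L^2(B\setminus B_{r-3}(x))}\|v\|_D.$$
The set $B\setminus B_{r-3}(x)$ consists of $O(r)$ cells, and the result follows.
\end{proof}

\begin{proposition}\label{msa}
There exist an integer $L_0$ and $E_1\le0$ such that, with $L_{k+1}=L_k^2$, any two distant boxes of size $L_k$ satisfy
$$\IP\big(\exists E\le E_1:\text{ both boxes are }(E,1)\text{-bad}\big)\le e^{-L_k^{1/8}}.$$
\end{proposition}

\begin{proof}
Denote by $\mathsf P(\ell,m)$ this bound at scale $\ell$, with $(E,m)$ in place of $(E,1)$. We first show that $\mathsf P(\ell,m)$ implies $\mathsf P(\ell^2,m-20\ell^{-1/2})$ for $m\in[1,2]$ and $\ell\ge\ell_*$, with $\ell_*$ independent of $E_1\le0$.

Set $L=\ell^2$, $\nu=\lceil\sqrt\ell\rceil$ and $\delta=e^{-\sqrt\ell}$. Suppose that, for some $E\le0$,
\begin{enumerate}
\item[(a)] $M(B_L(x))\le\ell$;
\item[(b)] $\dist(E,\spec H_{B_{j\ell}(x)})\ge\delta$ for $1\le j<\ell$;
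\item[(c)] $B_L(x)$ does not contain $2\nu$ mutually distant $(E,m)$-bad boxes of size $\ell$.
\end{enumerate}
Let $u$ be an $E$-solution in $B_L(x)$, and let $U_j=\max_{|y-x|_\infty\le j\ell}\|u\|_y$. Call $j\in\{1,\dots,\ell-1\}$ bad if some $B_\ell(y)$ with $j\ell-2\le|y-x|_\infty\le j\ell$ is bad. Indices that differ by at least $4$ give distant boxes, so by (c) there are fewer than $8\nu$ bad indices. We always have $U_j\le U_{j+1}$. If $j$ is not bad and $\ell$ is large, Lemma \ref{nr} gives $U_j\le e^{2\sqrt\ell-m\ell}U_{j+1}$. Therefore
$$\|u\|_x\le U_1\le e^{-(m\ell-2\sqrt\ell)(\ell-1-8\nu)}U_\ell\le e^{-(m-20\ell^{-1/2})L}U_\ell,$$
and $B_L(x)$ is good with the new rate.

Now take two distant boxes of size $L$. By \eqref{tails}, (a) fails for one of them with probability $O(L^2e^{-c\ell})$. By \eqref{two}, there is an $E\le0$ at which (b) fails for both with probability $O(\ell^2L^5e^{-\sqrt\ell/2})$. If (c) fails for one of them at some $E\le E_1$, we group the $2\nu$ bad boxes into $\nu$ pairs. By independence and $\mathsf P(\ell,m)$, this has probability at most $2(CL^4e^{-\ell^{1/8}})^\nu$. For large $\ell$, the sum of these three bounds is less than $e^{-\ell^{1/4}}=e^{-L^{1/8}}$. This proves the induction step.

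For the initial scale, suppose that $\lambda_1(B_\ell(x))\ge E+19$, and let $u$ be an $E$-solution in $B_\ell(x)$. Let $\chi=\tilde\chi\,e^{-3|\cdot-x|_\infty}$, where $\tilde\chi$ equals $1$ on $B_{\ell-1}(x)$, is supported in $B_\ell(x)$, and satisfies $|\nabla\tilde\chi|\le2$. By \eqref{IMS},
$$19\|\chi u\|^2\le\|u\nabla\chi\|^2\le18\|\chi u\|^2+C\ell e^{-6\ell}\max_{|y-x|_\infty\le\ell}\|u\|_y^2.$$
So the box is $(E,2)$-good if $\ell$ is large. Fix such an $\ell=L_0\ge\ell_*$ with $20\sum_kL_k^{-1/2}\le1$. Since $\lambda_1(B_{L_0}(0))$ is almost surely finite, $\mathsf P(L_0,2)$ holds for $E_1$ negative enough. The induction then keeps $m\ge1$.
\end{proof}

\subsection{The low spectrum is pure point}

\begin{proof}[Proof of Theorem \ref{B}]
Let $E_0=E_1-1$ and $3L_k\le|x-y|_\infty<3L_{k+1}$. Let $\Lambda$ contain $B_{L_k}(x)$ and $B_{L_k}(y)$, and let $(\psi_n)$ be an orthonormal eigenbasis of $H_\Lambda$. Consider
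$$Q_\Lambda:=\sum_{\lambda_n(\Lambda)\le E_1}\|\psi_n\|_x\|\psi_n\|_y.$$
With the notation of Lemma \ref{trace} at the energy $E_1$, we always have $Q_\Lambda\le T_x+T_y$. Outside the event of Proposition \ref{msa}, one of the two boxes is good at each $\lambda_n(\Lambda)\le E_1$. Then $Q_\Lambda\le e^{-L_k}\sum_zT_z$, where $z$ ranges over both boxes. Hence
$$\IE Q_\Lambda\lesssim L_k^2e^{-L_k}+e^{-L_k^{1/8}/2}\lesssim e^{-|x-y|^{1/20}}.$$
If $F$ is continuous and $|F|\le\one_{(-\infty,E_1]}$, then $F(H_{\Lambda_n})\to F(H)$ strongly, so $\|\one_xF(H)\one_y\|\le\liminf_nQ_{\Lambda_n}$. By Lusin's theorem, this extends to the Borel functions of the statement. Fatou's lemma gives the bound in expectation, which is trivial for $|x-y|_\infty<3L_0$.

Sum this bound over $x$. Almost surely, every vector $\phi=\one_{(-\infty,E_0]}(H)\one_yf$ then satisfies
$$\lim_{R\to\infty}\sup_t\|\one_{\Lambda_R^c}e^{-itH}\phi\|=0.$$
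The operators $\one_{\Lambda_R}(H+i)^{-1}$ are compact by \eqref{cacc}, so the RAGE theorem places $\phi$ in the pure point subspace. These vectors are total in the range of $\one_{(-\infty,E_0]}(H)$.

Finally, by the Borel--Cantelli lemma, the following holds almost surely for each $x$ and all large $k$. If $E\le E_1$ and $3L_k\le|y-x|_\infty\le12L_{k+1}$, then one of $B_{L_k}(x)$ and $B_{L_k}(y)$ is $(E,1)$-good. Let $\psi$ be a normalised eigenfunction with eigenvalue $E\le E_0$, and choose $x$ with $\|\psi\|_x>0$. For large $k$ the box $B_{L_k}(x)$ is bad, so all these boxes $B_{L_k}(y)$ are good. Starting from a point $y$ with $6L_k\le|y-x|_\infty\le6L_{k+1}$, we can apply the defining inequality $\lfloor|y-x|_\infty/2L_k\rfloor$ times. This gives $\|\psi\|_y\le e^{-|y-x|_\infty/3}$.
\end{proof}

\section{The Lifshitz tail}\label{S3}

In this section, we compute the lower tail of $\lambda_1(\Lambda_R)$ for large fixed $R$. For real $f\in\CH^1$ with $\|f\|=1$ and $\delta\in[0,1)$, let
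$$\CE_\delta(f):=(1-\delta)\|\nabla f\|^2-\frac1{4\pi}\int f^2\log f^2.$$
The logarithmic Sobolev inequality \eqref{lsi} gives
\begin{equation}\label{var}
\CE_\delta(f)\ge\ee+\frac1{4\pi}\log(1-\delta),
\end{equation}
and the nonnegative minimisers of $\CE_0$ are the translates of $\mathsf g$. Note that $\gamma=e^{4\pi\ee}/8\pi$.

\subsection{The energy of one cell}

Let $(\mu_j,e_j)$ be the Dirichlet eigenpairs of the unit square $Q$, with $e_j$ extended by zero.

\begin{lemma}\label{cell}
The limit $\kappa=\lim_{\eps\to0}\big(\sum_j\mu_j^{-1}\|\rho_\eps*e_j\|^2-c_\eps\big)$ exists. For independent standard Gaussian variables $\zeta_j$, let $Y=\kappa+\sum_j\mu_j^{-1}(\zeta_j^2-1)$. Then $\IE\exp(\theta e^{-4\pi Y})<\infty$ for all $\theta<\frac1{8\pi}$.
\end{lemma}

\begin{proof}
Let $G_Q$ be the Dirichlet Green function of $-\Delta$ in $Q$, and $G_1$ the kernel of $(1-\Delta)^{-1}$ on the plane. The quantity in brackets equals
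$$\iint_{Q\times Q}(\rho_\eps*\rho_\eps)(x-x')\,(G_Q-G_1)(x,x')\,\drm x\,\drm x'+O(\eps|\log\eps|).$$
The kernel $G_Q-G_1$ is continuous in $Q\times Q$. By the maximum principle, it is bounded by $C(1+|\log\dist(x,\partial Q)|)$. So the limit exists and, with $Z(s)=\sum_je^{-s\mu_j}$,
$$\kappa=\int_Q(G_Q-G_1)(x,x)\,\drm x=\int_0^\infty\Big(Z(s)-\frac{e^{-s}}{4\pi s}\Big)\drm s.$$
Since $|Z(s)-\frac1{4\pi s}|\lesssim s^{-1/2}$, we get
$$\frac{\drm}{\drm t}\log\IE e^{-tY}=-\kappa+\sum_j\Big(\frac1{\mu_j}-\frac1{\mu_j+2t}\Big)=\int_0^\infty\Big(\frac{e^{-s}}{4\pi s}-e^{-2ts}Z(s)\Big)\drm s=\frac{\log2t}{4\pi}+O(t^{-1/2}).$$
Thus $\log\IE e^{-tY}=\frac t{4\pi}(\log2t-1)+O(\sqrt t)$. Markov's inequality with $2t=e^{4\pi x}$ gives $\IP(Y\le-x)\le\exp\big(-(1+o(1))e^{4\pi x}/8\pi\big)$ as $x\to\infty$.
\end{proof}

\subsection{Form comparison between $H$ and the logarithmic energy}

\begin{proposition}\label{up}
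Fix $R\ge1$ and $\delta\in(0,\frac12)$. For large $y$, with probability at least $1-e^{-(1-\delta)y/8\pi}$, every normalised $u\in\CH^1_0(\Lambda_R)$ satisfies
$$q(u)\ge\CE_\delta(|u|)-\frac1{4\pi}\log y-\delta.$$
\end{proposition}

\begin{proof}
Constants may depend on $R$ and $\delta$. We call an event negligible if its probability is $O(e^{-y})$. Let $f=|u|$ and $\eps=y^{-100}$.

\medskip
\emph{Step 1: regularisation.} By \eqref{tails}, outside a negligible event, $M(\Lambda_R)\le y^2$ and $[\Xi-\Xi_\eps]_z\le y^{-23}$ near $\Lambda_R$. If $\|u\|_D^2\ge y^{17}$, then Lemma \ref{form}(i) gives $q(u)\ge(1-\delta)\|Du\|^2+|\Lambda_R|\ge\CE_\delta(f)$, and we are done. Otherwise, Lemma \ref{form}(iii) gives $|q(u)-q_\eps(u)|\lesssim y^{-4}$. So it suffices to bound $q_\eps$.

\medskip
\emph{Step 2: a gauge in each cell.} Divide $\Lambda_R$ into equal square cells $Q$ of side $\ell\asymp y^{-3/8}$. Let $\varphi_Q\in\CH^1_0(Q)$ solve $\Delta\varphi_Q=\xi_\eps$, and set
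$$A_Q=\nabla^\bot\varphi_Q,\qquad s_Q=\|A_Q\|_{L^4(Q)},\qquad m_Q=\ell^{-2}\int_Q|A_Q|^2.$$
In $Q$, the potentials $A_\eps$ and $A_Q$ differ by a gradient. Since $\varphi_Q$ vanishes on $\partial Q$, there is $v\in\CH^1(Q)$ with $|v|=f$ such that
$$\int_Q|(\nabla-iA_\eps)u|^2=\int_Q|\nabla v|^2+4\int_Q\varphi_Q\im\big(\overline{\partial_1v}\,\partial_2v\big)+\int_Q|A_Q|^2f^2.$$
Morrey's inequality gives $\|\varphi_Q\|_\infty\lesssim\ell^{1/2}s_Q$. The scale-invariant Poincaré--Sobolev inequality gives
$$\Big|\int_Q(|A_Q|^2-m_Q)f^2\Big|\lesssim s_Q^2\|\nabla(f^2)\|_{L^1(Q)}\lesssim s_Q^2\|f\|_{L^2(Q)}\|\nabla f\|_{L^2(Q)}.$$
Hence there is $s_0=s_0(\delta)>0$ such that $s_Q\le s_0$ implies
$$\int_Q|(\nabla-iA_\eps)u|^2\ge\Big(1-\frac\delta4\Big)\int_Q|\nabla f|^2+\Big(m_Q-\frac\delta4\Big)\int_Qf^2.$$
Let $\mathcal B$ be the union of the cells with $s_Q>s_0$. On these cells we use only the diamagnetic inequality. Define $W=0$ on $\mathcal B$ and $W=m_Q-c_\eps$ on each other cell $Q$. Then
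\begin{equation}\label{cells}
q_\eps(u)\ge\Big(1-\frac\delta4\Big)\|\nabla f\|^2+\int Wf^2-\frac\delta4-c_\eps\int_{\mathcal B}f^2.
\end{equation}

\emph{Step 3: the set $\mathcal B$ is small.} The quantity $S=(\sum_Qs_Q^2)^{1/2}$ is a seminorm of $\xi$. Elliptic regularity and scaling give $\|\nabla\Delta_Q^{-1}h\|_{L^4(Q)}\lesssim\ell^{1/2}\|h\|_{L^2(Q)}$. So $S$ is $C\ell^{1/2}$-Lipschitz with respect to $L^2$. The bound $|\nabla_xG_Q(x,x')|\lesssim|x-x'|^{-1}$ gives $\IE|A_Q(x)|^2\lesssim\log y$, whence $\IE S^2\lesssim\ell^{-1}\log y$. By Gaussian concentration, $S^2\lesssim\ell y$ outside a negligible event. In that case $|\mathcal B|\lesssim\ell^3y\asymp y^{-1/8}$, and
$$c_\eps\int_{\mathcal B}f^2\lesssim y^{-1/16}\log y\,\|f\|_{L^4}^2\le\frac\delta4\big(1+\|\nabla f\|^2\big).$$

\emph{Step 4: the effective potential.} We have $m_Q=\sum_j\mu_j^{-1}\langle\xi_\eps,e_j^Q\rangle^2$, where $e_j^Q$ are the normalised Dirichlet eigenfunctions of $Q$. By scaling and Lemma \ref{cell},
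$$\IE m_Q=c_{\eps/\ell}+\kappa+o(1)=c_\eps+\frac1{2\pi}\log\ell+\kappa+o(1).$$
With $Y_Q=\kappa+m_Q-\IE m_Q$, it follows that
$$\int_{\Lambda_R}e^{-4\pi W}\le|\Lambda_R|+(1+o(1))\sum_Qe^{-4\pi Y_Q},$$
where the $o(1)$ is deterministic. Without mollification, the $Y_Q$ would be independent copies of $Y$. The function $(Y_Q)\mapsto\exp(\theta\sum_Qe^{-4\pi Y_Q})$ is convex. So Lemmas \ref{jensen} and \ref{cell}, with $\theta=(1-\frac\delta2)/8\pi$, give
$$\IE\exp\Big(\theta\sum_Qe^{-4\pi Y_Q}\Big)\le\Big(\IE\exp\big(\theta e^{-4\pi Y}\big)\Big)^{|\Lambda_R|/\ell^2}\le e^{Cy^{3/4}}.$$
Thus $\int_{\Lambda_R}e^{-4\pi W}\le y$ except with probability $e^{-(\theta-o(1))y}$. Finally, Jensen's inequality for the probability density $f^2$ gives
$$\int Wf^2\ge-\frac1{4\pi}\int f^2\log f^2-\frac1{4\pi}\log\int_{\Lambda_R}e^{-4\pi W}.$$
We insert these bounds in \eqref{cells} to conclude.
\end{proof}

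Combining this with \eqref{var} and letting $\delta\to0$, we obtain for every $R\ge1$
\begin{equation}\label{upper}
\limsup_{E\to-\infty}e^{4\pi E}\log\IP\big(\lambda_1(\Lambda_R)\le E\big)\le-\gamma.
\end{equation}

\subsection{The bound is sharp}

\begin{proposition}\label{low}
We have $\displaystyle\lim_{R\to\infty}\liminf_{E\to-\infty}e^{4\pi E}\log\IP\big(\lambda_1(\Lambda_R)\le E\big)=-\gamma$.
\end{proposition}

\begin{proof}
Let $f\in C_c^\infty(\Lambda_R)$ be real and normalised. Then $q(f)=\|\nabla f\|^2+X$, where $X$ is the limit of $X_\eps=\int f^2|A_\eps|^2-c_\eps$. We first prove that, as $t\to\infty$,
\begin{equation}\label{lap}
\log\IE e^{-tX}\ge\frac t{4\pi}\Big(\log2t-1+\int f^2\log f^2\Big)-o(t).
\end{equation}
Let $S_\eps$ be the Hilbert--Schmidt operator that maps $\xi$ to $fA_\eps$. Then
$$\log\IE e^{-tX_\eps}=tc_\eps-\tfrac12\Tr\log(1+2tS_\eps^*S_\eps).$$
Fix a real normalised $\omega\in C_c^\infty(\Lambda_1)$. The coherent states $\omega_{x,k}(x')=\omega(x'-x)e^{ik\cdot x'}$ resolve the identity, so the concavity of the logarithm gives the Berezin--Lieb bound
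$$\Tr\log(1+2tS_\eps^*S_\eps)\le\iint\log\big(1+2t\|S_\eps\omega_{x,k}\|^2\big)\frac{\drm x\,\drm k}{(2\pi)^2}.$$

The vector $S_\eps\omega_{x,k}$ vanishes unless $|x|_\infty\le R+3$. The contribution of $b_\eps$ to it decays rapidly in $k$, because $\eta$ is smooth. The field $a_\eps$ is given by the multiplier $m_\eps(k)=ik^\bot\hat G(k)\hat\rho(\eps k)$, which satisfies $|m_\eps|\lesssim\langle k\rangle^{-1}$ and $|\nabla m_\eps|\lesssim\langle k\rangle^{-2}$ uniformly in $\eps$. Hence $S_\eps\omega_{x,k}=m_\eps(k)f\omega_{x,k}+O(\langle k\rangle^{-2})$ in $L^2$. With the probability density $F(x)=\|f\omega_{x,0}\|^2$, we get
$$\|S_\eps\omega_{x,k}\|^2\le F(x)\frac{|\hat\rho(\eps k)|^2}{|k|^2}+C\langle k\rangle^{-3}\one_{|x|_\infty\le R+3}.$$
We use $\log(1+s+s')\le\log(1+s)+\log(1+s')$ and $\int\log(1+Ct\langle k\rangle^{-3})\drm k=O(t^{2/3})$. By dominated convergence,
\begin{align*}
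\liminf_{\eps\to0}\log\IE e^{-tX_\eps}&\ge\frac12\iint\Big[\frac{2tF(x)}{1+|k|^2}-\log\Big(1+\frac{2tF(x)}{|k|^2}\Big)\Big]\frac{\drm x\,\drm k}{(2\pi)^2}-O(t^{2/3})\\
&=\frac t{4\pi}\int F\big(\log(2tF)-1\big)-O(t^{2/3}).
\end{align*}
Lemma \ref{jensen} gives $\IE e^{-t(X-\IE X)}\ge\IE e^{-t(X_\eps-\IE X_\eps)}$, and $\IE X_\eps\to\IE X$. So the same lower bound holds for $\log\IE e^{-tX}$. We let $t\to\infty$ and then $\omega^2\to\delta_0$, which proves \eqref{lap}.

It remains to pass from the Laplace transform to the tail. Let $\tau=\CE_0(f)-\ee$. For large $R$, truncating $\mathsf g$ makes $\tau$ as small as we wish. Let $Z=\ee-\lambda_1(\Lambda_R)-\frac1{4\pi}\log2t$. Since $\lambda_1(\Lambda_R)\le q(f)$, the bounds \eqref{lap} and \eqref{upper} become
$$\IE e^{tZ}\ge e^{-t(\frac1{4\pi}+\tau+o(1))},\qquad\IP(Z\ge z)\le\exp\Big(-(1-o(1))\frac t{4\pi}e^{4\pi z}\Big),$$
the second one uniformly in $z\ge-1$. The function $z-\frac1{4\pi}e^{4\pi z}$ has its unique maximum $-\frac1{4\pi}$ at $z=0$. Fix a small $h>0$. We bound $e^{tZ}$ by $e^{-t}$ on $\{Z\le-1\}$ and split the rest of $\{|Z|>h\}$ into short intervals. This gives $\tau_h\in(0,h)$, independent of $R$, such that
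$$\IE\big[e^{tZ};|Z|>h\big]\le e^{-t(\frac1{4\pi}+2\tau_h)}\quad\text{for large }t.$$
Choose $R$ and $f$ with $\tau\le\tau_h$. Then $\IP(|Z|\le h)\ge e^{-t(\frac1{4\pi}+2h+o(1))}$. With $E=\ee+h-\frac1{4\pi}\log2t$, this yields
$$\liminf_{E\to-\infty}e^{4\pi E}\log\IP\big(\lambda_1(\Lambda_R)\le E\big)\ge-\gamma e^{4\pi h}(1+8\pi h).$$
Since $h$ is arbitrary, the result follows from this and \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use \eqref{sand} with $w=R$. By \eqref{count}, $n_{\Lambda_R}(0)$ has all moments. So for $p>1$ and $E$ negative enough, Hölder's inequality gives
$$(2R)^{-2}\IP\big(\lambda_1(\Lambda_R)\le E\big)\le N(E)\le C_{R,p}\,\IP\big(\lambda_1(\Lambda_R)\le E+CR^{-2}\big)^{1/p}.$$
We apply \eqref{upper} and Proposition \ref{low}, then let $p\to1$ and $R\to\infty$.
\end{proof}

\subsection{The spectrum is the real line}

\begin{proof}[Proof of Theorem \ref{A}]
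By Proposition \ref{sa} and Corollary \ref{hold}, it remains to show that $\Sigma=\IR$. By Theorem \ref{C}, $N$ is positive and tends to $0$ at $-\infty$. So $\Sigma$ is unbounded below by Lemma \ref{ids}, and it suffices to prove that $\Sigma+\mu\subset\Sigma$ for $\mu>0$.

For real $\chi\in C_c^\infty$, let $\Psi_K=\sqrt{2\mu}\,K^{-1}\chi\sin(Kx_1)$ and $\alpha_K=\nabla^\bot\Psi_K$. By the Cameron--Martin theorem, the operator of the noise $\xi+\Delta\Psi_K$ has spectrum $\Sigma$ almost surely. As $K\to\infty$, $\Psi_K\to0$ uniformly and $|\alpha_K|^2\to\mu\chi^2$ in $\CH^{-1/2}$. Moreover,
$$\IE\|\alpha_K\cdot a\|_{\CH^{-1/2}}^2\lesssim\iint\langle p\rangle^{-1}|\hat\alpha_K(p-k)|^2\langle k\rangle^{-2}\drm k\,\drm p\lesssim\frac{\log K}K.$$
Along $K=2^n$, the forms \eqref{shift} thus converge almost surely to that of $H+\mu\chi^2$, in the sense of Proposition \ref{sa}. The spectrum cannot expand under a strong resolvent limit, so $\spec(H+\mu\chi^2)\subset\Sigma$. Letting $\chi$ increase to $1$ gives $\Sigma+\mu\subset\Sigma$.
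\end{proof}

\section{Large volume and strong field}\label{S4}

In this section, we prove Theorem \ref{D}. The energy $E_L$ satisfies $\gamma e^{-4\pi E_L}=2\log L$. For fixed $R$ and $s\in\IR$, the bound \eqref{upper} therefore reads
\begin{equation}\label{poly}
\IP\big(\lambda_1(\Lambda_R)\le E_L+s\big)\le L^{-2e^{-4\pi s}+o(1)}.
\end{equation}
By Proposition \ref{low}, this exponent is attained up to an error that vanishes as $R\to\infty$.

\subsection{The eigenvalues}

\begin{proof}[Proof of (i)]
Fix $s>0$ and take $R$ large. By \eqref{part}, $\lambda_1(\Lambda_L)\ge\min_z\lambda_1(\Lambda_R(z))-\frac s2$, with a minimum over $O(L^2)$ squares. So \eqref{poly} gives $\IP(\lambda_1(\Lambda_L)\le E_L-s)\le L^{-c}$ for large $L$.

Conversely, $\Lambda_L$ contains $cL^2$ translates of $\Lambda_R$ at mutual distances at least $2$. The number of those with $\lambda_1\le E_L+s$ is binomial, with mean at least $L^c$. If this number is at least $n$, then $\lambda_n(\Lambda_L)\le E_L+s$. Hence $\IP(\lambda_n(\Lambda_L)>E_L+s)\le L^{-c}$. We conclude by the Borel--Cantelli lemma along $L=2^j$, the monotonicity of $\lambda_n(\Lambda_L)$ in $L$, and $E_{2L}-E_L\to0$.
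\end{proof}

\begin{proof}[Proof of (iii)]
On the torus of side $L$, let $H^{(L)}$ be the norm resolvent limit of $(i\nabla+\nabla^\bot\Delta^{-1}\xi_\eps)^2-c_\eps$. It exists by \cite{MM}, or by Lemma \ref{form} with $b=0$. Its magnetic field is $\xi-\bar\xi$, where the mean $\bar\xi$ is Gaussian with variance $L^{-2}$. The two comparisons with small squares used in (i) hold for the regularised operators. They therefore hold for $H^{(L)}$, with the energies of the small squares computed for the field $\xi-\bar\xi$.

With probability tending to $1$, $|\bar\xi|\le L^{-1/2}$ and $M\le(\log L)^2$ on all these squares. Subtracting $\bar\xi$ changes $\varphi$ and $\beta$ by constants of order $\bar\xi$, and does not change $V$. We apply Lemma \ref{form}(i) and (iii) in the gauge centred at each square. Its ground state energy moves by $O(L^{-1/2}(\log L)^{18})$. Thus $\lambda_n(H^{(L)})-E_L\to0$ in probability.

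The dilation by $\sigma$ maps $\sigma^{-2}H^\sigma$ to an operator with the law of
$$H^{(\sigma)}-\lim_{\eps\to0}\big(\IE|A^\IT_\eps(0)|^2-c_{\sigma\eps}\big)=H^{(\sigma)}-\kappa_\IT-\frac1{2\pi}\log\sigma,$$
which completes the proof.
\end{proof}

\subsection{The eigenfunctions}

\begin{proof}[Proof of (ii)]
Write $\psi=\psi_L$ and $\lambda=\lambda_n(\Lambda_L)$. We first show that $\psi$ lives on a single island of bounded size.

Let $s=\frac1{100}$. Fix an integer $R_0$ such that the error in \eqref{part} is at most $\frac s3\|u\|^2$ for $w=R=R_0$. Call $z\in R_0\IZ^2$ deep if $\Lambda_{R_0}(z)$ meets $\Lambda_L$ and $\lambda_1(\Lambda_{R_0}(z))\le E_L+s$. By \eqref{poly}, this has probability at most $L^{-7/4}$ for large $L$. Let $\ell=\lfloor L^{1/4}\rfloor$. By union bounds, \eqref{tails}, \eqref{two} and (i), the following hold with probability tending to $1$.
\begin{enumerate}
\item[(a)] No two deep points have their sup-distance in $[2R_0+2,10\ell]$, and none lies within $10\ell$ of $\partial\Lambda_L$.
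\item[(b)] $M(\Lambda_L)\le(\log L)^2$ and $\lambda\le E_L+\frac s3\le0$.
\item[(c)] No two distant boxes of size $\ell$ in $\Lambda_L$ both have an eigenvalue at distance less than $e^{-\sqrt\ell}$ from the same $E\le0$.
\end{enumerate}
Let $d$ be the distance to the union of the squares $\Lambda_{R_0}(z)$ with $z$ deep. By \eqref{part}, any $v\in\CH^1_0(\Lambda_L)$ that vanishes on this union satisfies $q(v)\ge(\lambda+\frac s3)\|v\|^2$. In particular, there is a deep point. Apply \eqref{IMS} to $\chi=\min(d,1)e^{cd}$ for a small fixed $c>0$. This gives $\frac s3\|\chi\psi\|^2\le2c^2\|\chi\psi\|^2+2e^{2c}$, hence
\begin{equation}\label{agmon}
\int e^{2cd}|\psi|^2\le C.
\end{equation}
By (a), the deep points form clusters of bounded diameter, more than $10\ell$ apart. Choose one point $x$ in each cluster. By (c), $\dist(\lambda,\spec H_{B_\ell(x)})\ge e^{-\sqrt\ell}$ for all of them except at most one. For such $x$, Lemma \ref{nr} and \eqref{agmon} give $\|\psi\|_{L^2(B_\ell(x))}\le e^{-c\ell/4}$. There are $O(L^2)$ clusters and $\|\psi\|=1$, so there is an exceptional point $x_L$. Uniformly in $r>0$, it satisfies
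\begin{equation}\label{tight}
\int_{|x-x_L|>r}|\psi|^2\le Ce^{-cr}+o(1).
\end{equation}

We now identify the profile. Fix a large $R$ and $\delta\in(0,\frac12)$, and let $y=16\pi(1+3\delta)\log L$. Then $(1-\delta)y/8\pi\ge(2+\delta)\log L$. So, with probability tending to $1$, the inequality of Proposition \ref{up} holds in all the squares $\Lambda_R(z)$ with $z\in\IZ^2\cap\Lambda_L$. Let $\chi$ equal $1$ on $\Lambda_{R/2}(x_L)$ and be supported in $\Lambda_R(x_L)$, with $|\nabla\chi|\lesssim R^{-1}$. By \eqref{IMS} and \eqref{tight}, $u=\chi\psi/\|\chi\psi\|$ satisfies $q(u)\le\lambda+CR^{-2}$. Since $E_L=\ee-\frac1{4\pi}\log(16\pi\log L)$, point (i) gives
$$\CE_\delta(|u|)\le\ee+C\delta+CR^{-2}+o(1).$$

Let $R\to\infty$ and $\delta=\delta_L\to0$ slowly enough with $L$. On events of probability tending to $1$, the functions $f_L=|u|(x_L+\cdot)$ then satisfy
$$\big\|f_L-|\psi|(x_L+\cdot)\big\|=o(1),\qquad\CE_{\delta_L}(f_L)\le\ee+o(1),$$
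with deterministic error terms. Consider any sequence of realisations in these events, with $L\to\infty$. The $f_L$ are bounded in $\CH^1$, by \eqref{var} and the identity $\CE_\delta(f)=\CE_{1/2}(f)+(\frac12-\delta)\|\nabla f\|^2$. By \eqref{tight} and Rellich's theorem, a subsequence converges to a normalised $f\ge0$, in $L^2\cap L^4$ and weakly in $\CH^1$. The positive part of $f_L^2\log f_L^2$ converges in $L^1$, and Fatou's lemma applies to its negative part. Therefore $\CE_0(f)\le\ee$, and $f$ is a translate of $\mathsf g$. As the sequence was arbitrary, this proves (ii).
\end{proof}

\section{Stochastic renormalisation}\label{S5}

In this section, we prove \eqref{tails} and the two Gaussian lemmas used above.

\begin{lemma}\label{chaos}
Let $X$ and $X'$ be the real fields obtained from $\xi$ by Fourier multipliers $m$ and $m'$, and let $\tau>0$.
\begin{enumerate}
\item[(i)] If $|m|\le\tau\langle k\rangle^{-7/4}$, then $\IP\big(\|X\|_{\CC^{2/3}(\Lambda_3(z))}>t\tau\big)\le Ce^{-ct}$.
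\item[(ii)] If $X$ is smooth, $|m|\le\tau\langle k\rangle^{-3/4}$ and $|m'|\le\langle k\rangle^{-1}$, then
$$\IP\big(\|\vartheta_z(XX'-\IE XX')\|_{\CH^{-1/2}}>t\tau\big)\le Ce^{-ct}.$$
\end{enumerate}
The same bounds hold uniformly on all tori of side at least $10$.
\end{lemma}

\begin{proof}
By hypercontractivity, it suffices to bound the second moments of these norms by $C\tau^2$. In (i), we have $\IE X(0)^2\lesssim\tau^2$ and $\IE|X(x)-X(x')|^2\lesssim\tau^2|x-x'|^{3/2}$, so Kolmogorov's criterion applies. In (ii), by Wick's formula, the stationary field $XX'-\IE XX'$ has a spectral density
$$\mathcal S\lesssim|m|^2*|m'|^2\lesssim\tau^2\langle k\rangle^{-3/2}\log(2+|k|).$$
The second moment is therefore at most $C\int\langle k\rangle^{-1}\mathcal S(k)\drm k\lesssim\tau^2$. On a torus, the integrals become Riemann sums of mesh at most $1$. They obey the same bounds since $\langle k\rangle$ varies slowly.
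\end{proof}

\begin{proposition}
There is an enhanced potential $\Xi$ satisfying \eqref{tails}, and almost surely $[\Xi-\Xi_\eps]_z\to0$ for all $z$.
\end{proposition}

\begin{proof}
For $0\le\eps'<\eps$, we have $|\hat\rho(\eps k)-\hat\rho(\eps'k)|\lesssim(\eps|k|)^{1/4}$. Lemma \ref{chaos}(i) thus gives the bounds on $\varphi$ and $\beta$. For $\eps'>0$, write
$$V_\eps-V_{\eps'}=(a_\eps-a_{\eps'})\cdot(a_\eps+a_{\eps'})-(c_\eps-c_{\eps'}).$$
Lemma \ref{chaos}(ii) applies to the centred part, with $\tau\lesssim\eps^{1/4}$. The means are
$$\IE V_\eps=\int|\hat\rho(\eps k)|^2\Big(|k|^2|\hat G(k)|^2-\frac1{1+|k|^2}\Big)\frac{\drm k}{(2\pi)^2}.$$
The bracket is $O(\langle k\rangle^{-4})$, so they converge at rate $\eps^{1/4}$ at least. Hence $V_\eps$ is Cauchy, with the required bounds. The almost sure convergence follows from the Borel--Cantelli lemma.
\end{proof}

For a real symmetric Hilbert--Schmidt operator $K$, let $I(K)$ be the centred quadratic form $\langle\xi,K\xi\rangle-\Tr K$, understood as a second Wiener integral.

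\begin{lemma}\label{jensen}
Let $T$ be the convolution by $\rho_\eps$, and let $\Phi\ge0$ be convex on $\IR^n$. Then
$$\IE\,\Phi\big(I(TK_1T),\dots,I(TK_nT)\big)\le\IE\,\Phi\big(I(K_1),\dots,I(K_n)\big).$$
\end{lemma}

\begin{proof}
The operator $T$ is a self-adjoint contraction. If $\xi'$ is an independent white noise, then $\tilde\xi=T\xi+(1-T^2)^{1/2}\xi'$ is a white noise. The variable $I(K)$ built from $\tilde\xi$ has conditional expectation $I(TKT)$ given $\xi$. We conclude by Jensen's inequality.
\end{proof}

\appendix
\section{Classical tools}\label{App}

\emph{Diamagnetism} \cite{LL,Sim}. For a bounded potential $A$, we have $|\nabla|u||\le|(\nabla-iA)u|$. The Dirichlet realisation $\mathcal K$ of $(i\nabla+A)^2$ in a square $\Lambda$ satisfies $\Tr e^{-t\mathcal K}\le|\Lambda|/4\pi t$. Hence
\begin{equation}\label{dia}
\Tr\one_{[0,\mu]}(\mathcal K)\le C|\Lambda|\mu.
\end{equation}

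\emph{Logarithmic Sobolev inequality} \cite[Theorem 8.14]{LL}, \cite{Car}. For real $f\in\CH^1(\IR^2)$ with $\|f\|=1$ and for $\tau>0$,
\begin{equation}\label{lsi}
\tau\|\nabla f\|^2\ge\int f^2\log f^2+\log(\pi e^2\tau).
\end{equation}
Equality holds exactly when $f$ is a multiple of a translate of $e^{-|x|^2/2\tau}$.

\medskip
\emph{Gaussian measures} \cite{Bog}. A Banach-valued Wiener polynomial of degree at most $2$ satisfies $\|X\|_{L^p}\le Cp\|X\|_{L^2}$ for $p\ge2$. A measurable seminorm $S$ with $S(h)\le\tau\|h\|_{L^2}$ satisfies $\IP(S(\xi)>\IE S(\xi)+\tau t)\le e^{-t^2/2}$. For $h\in L^2$, the laws of $\xi$ and $\xi+h$ are equivalent.

\medskip
\emph{RAGE theorem} \cite[Section 5.2]{Tes}. Suppose that $H$ is self-adjoint and that $\one_{\Lambda_R}(H+i)^{-1}$ is compact for all $R$. Then $\phi$ lies in the pure point subspace if and only if $\sup_{t\ge0}\|\one_{\Lambda_R^c}e^{-itH}\phi\|\to0$ as $R\to\infty$.

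\end{document}
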